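\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\Ccal{{\mathcal C}}
\def\Dcal{{\mathcal D}}
\def\Ecal{{\mathcal E}}
\def\Fcal{{\mathcal F}}
\def\Jcal{{\mathcal J}}
\def\Kbar{{\bar K}}
\def\hhat{{\hat h}}
\def\Gal{\mathrm{Gal}}
\DeclareMathOperator*{\Av}{Av}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}

\title[Ih's Conjecture for Almost All Periods]{Ih's Conjecture on $S$-Integral Preperiodic Points for Almost All Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a rational map of degree at least two over a number field, and let $P$ be a non-preperiodic point. We show that the preperiodic points which are $S$-integral with respect to $P$ realize only $O((\log X)^2)$ of the pairs (preperiod, period) with sum at most $X$. No further condition is placed on $\phi$ or on $P$. For a class of maps containing almost every integer polynomial of each degree $d\geq3$, we lower the bound to $O(\log^*X)$. Ih's conjecture predicts $O(1)$.
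\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, a finite set $S$ of its places containing the archimedean ones, and a rational map $\phi\in K(z)$ of degree $d\geq2$. A point $x\in\PP^1(\Kbar)$ is $S$-integral with respect to $P\in\PP^1(\Kbar)$ if no $K$-conjugate of $x$ has the same reduction as a $K$-conjugate of $P$ at a place outside $S$. It is preperiodic if its forward orbit under $\phi$ is finite. The following conjecture appears in \cite{BIR}.

\begin{conj}[Ih]\label{IhConj}
If $P\in\PP^1(\Kbar)$ is not preperiodic, then only finitely many preperiodic points are $S$-integral with respect to $P$.
\end{conj}

The conjecture is known for power maps and Latt\`es maps by Baker-Ih-Rumely \cite{BIR}, and for Chebyshev maps by Ih-Tucker \cite{IhTucker}. These proofs rest on linear forms in logarithms. For a general map, Petsche \cite{Petsche} proved it when every conjugate of $P$ lies in the Fatou set at every place, and Young \cite{Young} made cases of this effective for polynomials. Szpiro-Tucker \cite{SzpiroTucker} allow $P$ to lie in a Julia set. They use Roth's theorem to compute averages of logarithmic distances to $P$ over sets such as all solutions of $\phi^n(x)=x$, but this does not control the individual Galois orbits.

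In this paper we treat every map $\phi$ and every non-preperiodic point $P$. We do not obtain finiteness. What we prove is that the exceptions are confined to a very thin set of periods.

A preperiodic point $x$ has {\em type} $(m,n)$ if $m\geq0$ is minimal such that $\phi^m(x)$ is periodic, and $n$ is the exact period of $\phi^m(x)$. Its {\em length} is $m+n$, the size of its forward orbit. Let $T(X)$ be the number of types of length at most $X$ which contain at least one point that is $S$-integral with respect to $P$. Each type contains finitely many points, so Conjecture \ref{IhConj} says exactly that $T(X)$ is bounded. The trivial estimate is $T(X)=O(X^2)$, and we know of no earlier improvement on it for general $\phi$ and $P$.

\begin{thm}\label{AllMaps}
If $P\in\PP^1(\Kbar)$ is not preperiodic, then $T(X)=O((\log X)^2)$.
\end{thm}

A local condition on $\phi$ at a single place gives much more. We say that $\phi$ has a {\em simple degree drop} at a non-archimedean place $u$ if $d\geq3$, $|d-1|_u=1$, and in some coordinate over $K$ we have
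\begin{equation}\label{Drop}
\begin{gathered}
\phi(z)=\frac{a_dz^d+\dots+a_1z+a_0}{b_dz^d+\dots+b_1z+1},\\
0<|a_d|_u<1,\qquad |a_{d-1}|_u=1,\qquad |a_i|_u\leq1,\qquad |b_i|_u<|a_d|_u^i.
\end{gathered}
\end{equation}
Write $\log^*X$ for the number of times the logarithm must be applied to $X$ to reach a value at most $1$.

\begin{thm}\label{MostMaps}
Suppose that $\phi$ has a simple degree drop at some place, and that $P\in\PP^1(\Kbar)$ is not preperiodic. Let $s$ be the number of places of $K(P)$ at which $P$ lies in the Julia set. Then
\[
T(X)\leq 2s\log^*X+O(1).
\]
\end{thm}

The number $s$ is finite, since the Julia set is empty at a place of good reduction. The hypothesis of \cite{Petsche} is that $s=0$.

\medskip

{\em Example 1.} A polynomial in $\ZZ[z]$ of degree $d\geq3$ has a simple degree drop at each prime which divides $a_d$ but not $(d-1)a_{d-1}$. For a prime $p>d$ this condition has density $p^{-1}(1-p^{-1})$. The conditions at finitely many distinct primes are independent, and the sum of their densities diverges. So Theorem \ref{MostMaps} applies, for all $P$ and $S$, to a density-one set of the integer polynomials of degree $d$, ordered by height. As (\ref{Drop}) follows from congruence conditions, it also applies to a positive proportion of the rational maps of degree $d$ over $\QQ$.

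\medskip

{\em Example 2.} The polynomial $\phi(z)=(z^2-z)(6z+1)/2$ has a simple degree drop at $3$. It maps $\ZZ_2$ to itself with $|\phi'|_2=2$ there, so every integer lies in the $2$-adic Julia set. For $P=2$ we have $s=1$, and hence $T(X)\leq2\log^*X+O(1)$ for every $S$. The quadratic example left open in \cite{Petsche}, Example 3, is covered by Theorem \ref{AllMaps}.

\medskip

Both theorems come from a logarithmic equidistribution statement. Let $g_v$ be the Arakelov-Green's function of $\phi$ at a place $v$ (see \S\ref{RegSect}). For a Galois orbit $Z$ of preperiodic points, put
\[
\Gamma_v(Z,P)=\frac1{|Z|}\sum_{x\in Z}g_v(x,P).
\]
The function $g_v(\cdot,P)$ has mean zero for the canonical measure and a logarithmic pole at $P$.

\begin{thm}\label{LogEqui}
Let $v$ be a place of $K$, let $P\in\PP^1(\CC_v)$ be non-preperiodic, and let $\epsilon>0$.
\begin{quote}
{\bf (a)} At most $O((\log X)^2)$ types of length at most $X$ contain a Galois orbit $Z$ with $|\Gamma_v(Z,P)|\geq\epsilon$.\\
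{\bf (b)} If $\phi$ has a simple degree drop at some place, then at most $2\log^*X+O(1)$ types of length at most $X$ contain a Galois orbit $Z$ with $|\Gamma_v(Z,P)|\geq|Z|^{-1/2+\epsilon}$.
\end{quote}
If $P$ lies in the $v$-adic Fatou set, both counts are bounded.
\end{thm}

The proof starts from the regularized energy of Favre and Rivera-Letelier \cite{FRL}, which shows that an exceptional orbit has a point extremely close to $P$. We then use three ingredients. The first is a gap principle (Proposition \ref{Gap}): preperiodic points of length at most $Y$ lying within $\exp(-Y^3)$ of a Julia point have at most two types. It handles orbits whose degree is large compared with their length. The second is a repulsion between exceptional orbits of comparable degree, which handles the rest. The third, needed only for {\bf (b)}, is that a simple degree drop forces a point of large length $k$ to have degree at least $\exp(k^c)$ (Proposition \ref{Degree}). For comparison, Baker's general estimate \cite{Baker} gives degree $\gg k/\log k$. Habegger-Schmidt \cite{HS} obtain degree bounds for certain postcritically finite polynomials by a different method.

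The gap principle is an analytic relative of the Fine-Wilf theorem on periodic words, and it uses the classical observation that a map close to the identity has no short nontrivial cycles. Ramification of preimages near infinity has been used before to bound Galois groups, for instance in \cite{Ingram}. The closest results in spirit concern small sums of roots of unity, where Habegger \cite{Habegger} and Cheng \cite{Cheng} show that the exceptional orders are sparse.

We note finally that $P$ need not be algebraic in Theorem \ref{LogEqui}, and in that generality exceptions do occur. For archimedean $v$, a Baire-generic point of the Julia set lies within $\exp(-|Z|)$ of infinitely many Galois orbits $Z$ of periodic points. By Lemma \ref{Reduction}, almost all of these satisfy $\Gamma_v(Z,P)\geq1/2$. So removing the last $\log^*X$ requires a further use of the algebraicity of $P$.

\section{Preperiodic Points at a Single Place}

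\subsection{Notation}

For a place $v$ of $K$, the absolute value $|\cdot|_v$ on $\CC_v$ extends the usual real or $p$-adic one. We fix an embedding $\Kbar\subset\CC_v$. The chordal metric on $\PP^1(\CC_v)$, normalized to have diameter $1$, is denoted $\delta_v$. The map $\phi$ is Lipschitz for $\delta_v$, and $L\geq2$ denotes a Lipschitz constant.

The Fatou and Julia sets in $\PP^1(\CC_v)$ are $\Fcal_v$ and $\Jcal_v$. Both are completely invariant, and attracting basins lie in $\Fcal_v$. We will use the following result (\cite{Petsche}, Prop. 2):
\begin{equation}\label{Discrete}
\text{the preperiodic points have no limit point in }\Fcal_v.
\end{equation}
Constants may depend on $K$, $\phi$ and $v$. In \S\ref{ProofSect} they may also depend on $P$, $S$ and $\epsilon$.

\subsection{A gap principle}

\begin{prop}\label{Gap}
Let $Y$ be sufficiently large and let $P\in\Jcal_v$. Then the preperiodic points $x\in\PP^1(\CC_v)$ of length at most $Y$ with $\delta_v(x,P)\leq\exp(-Y^3)$ have at most two types.
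\end{prop}

\begin{proof}
Let $\Sigma$ be the set of these points, and put $\eta=\exp(-Y^3)$ and $E=(10L)^{Y^2}$. Then $E=\eta^{-o(1)}$ as $Y\to\infty$, and $E$ is a Lipschitz constant for each $\phi^q$ with $q\leq Y^2$.

We will work in coordinates obtained from isometries of $\delta_v$. In such a coordinate let $\Delta=\{|z|_v\leq\eta^{3/4}\}$. Suppose that $h=\phi^q$, with $q\leq Y^2$, has a fixed point $b\in\Delta$. By the Lipschitz bound, $h$ maps $\{|z|_v\leq1/E\}$ into the unit disc. Cauchy's estimates then give
\begin{equation}\label{Affine}
|h(x)-h(y)-h'(b)(x-y)|_v\leq\eta^{2/3}|x-y|_v\qquad(x,y\in\Delta).
\end{equation}
Every point to which we apply (\ref{Affine}) will lie within $O(E^2\eta)$ of the origin by the Lipschitz bound, and hence in $\Delta$.

We first show that all points of $\Sigma$ have the same preperiod. Suppose that $x,x'\in\Sigma$ have types $(m,n)$ and $(m',n')$ with $m<m'$. Place the periodic point $\phi^{m'-1}(x)$ at the origin, and put $y=\phi^{m'-1}(x')$ and $h=\phi^{nn'}$. Then $h(0)=0$, $h(y)\neq y$ and $h(h(y))=h(y)$. Applying (\ref{Affine}) to $y$ and $h(y)$ gives $|h'(0)|_v\leq\eta^{2/3}$. Hence $|h(z)|_v\leq|z|_v/2$ on $\Delta$, and $\Delta$ lies in an attracting basin. But $\Delta$ contains the Julia point $\phi^{m'-1}(P)$, a contradiction.

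Let $m$ be the common preperiod, and place one point of $\phi^m(\Sigma)$ at the origin. Fix $b\in\phi^m(\Sigma)$, of period $n$, and put $h=\phi^n$. Let $b'\in\phi^m(\Sigma)$ be arbitrary, of period $n'$.

Suppose that $|h'(b)-1|_v>\eta^{2/3}$. By (\ref{Affine}), $b$ is the only fixed point of $h$ in $\Delta$. The point $\phi^{n'}(b)$ is fixed by $h$, and it lies in $\Delta$ because $\phi^{n'}(b')=b'$. So $\phi^{n'}(b)=b$, and $n$ divides $n'$.

Suppose instead that $|h'(b)-1|_v\leq\eta^{2/3}$. The points $y_t=h^t(b')$, for $0\leq t\leq n'$, lie in $\Delta$ because $h(b)=b$. Repeated use of (\ref{Affine}) gives
\[
|(y_{t+1}-y_t)-(y_1-y_0)|_v\leq\eta^{1/2}|y_1-y_0|_v\qquad(0\leq t<n').
\]
Summing over $t$ and using $y_{n'}=y_0$, we get
\[
|n'|_v\,|y_1-y_0|_v\leq n'\eta^{1/2}|y_1-y_0|_v.
\]
As $|n'|_v\geq1/n'$, this forces $y_1=y_0$, so $n'$ divides $n$.

Which case holds does not depend on $b'$. So every period occurring in $\phi^m(\Sigma)$ is either the least or the greatest one.
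\end{proof}

\subsection{Regularized Green's functions}\label{RegSect}

Let $\mu_v$ be the canonical measure of $\phi$ on the Berkovich line, and let $g_v$ be the normalized Arakelov-Green's function of \cite{BR}. We use the following facts; see \cite{BR}, \S\S3--4 and \cite{FRL}, \S\S2, 4, 6.

\begin{itemize}
\item We have $g_v(x,y)=-\log\delta_v(x,y)+G_v(x)+G_v(y)$ and $\int g_v(x,y)\,d\mu_v(y)=0$. The function $G_v$ is continuous on the Berkovich line and H\"older on $\PP^1(\CC_v)$. It vanishes at places of good reduction, so we may fix one H\"older exponent $\kappa\leq1$ for all $v$.
\item A signed measure $\nu$ of total mass zero with continuous potential has energy $\iint-\log\delta_v\,d\nu\,d\nu\geq0$.
\item For non-archimedean $v$, this energy is the integral of $\nu(\mathsf D)^2$ over the tree of closed Berkovich discs $\mathsf D$, where the length element on discs of radius $r$ is $dr/r$.
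\end{itemize}

Let $0<\rho\leq1/10$ and $x\in\PP^1(\CC_v)$. If $v$ is archimedean, let $\sigma_x$ be the uniform probability measure on the circle $\delta_v(x,\cdot)=\rho$. Otherwise, let $\sigma_x$ be the Dirac mass at the Berkovich boundary point of the disc $\delta_v(x,\cdot)\leq\rho$. Set
\[
\langle x,y\rangle_\rho=\iint g_v\,d\sigma_x\,d\sigma_y.
\]
This is the mutual energy of $\sigma_x-\mu_v$ and $\sigma_y-\mu_v$, so it is a positive semidefinite kernel.

\begin{lem}\label{Kernel}
For $x,y\in\PP^1(\CC_v)$,
\[
\langle x,y\rangle_\rho=-\log\max\{\delta_v(x,y),\rho\}+G_v(x)+G_v(y)-\theta+O(\rho^\kappa),
\]
where $0\leq\theta\leq\log3$, and $\theta=0$ if $\delta_v(x,y)\geq2\rho$.
\end{lem}

\begin{proof}
We have $\int G_v\,d\sigma_x=G_v(x)+O(\rho^\kappa)$. It remains to treat $I=\iint\log\delta_v\,d\sigma_x\,d\sigma_y$. For non-archimedean $v$ it equals $\log\max\{\delta_v(x,y),\rho\}$. For archimedean $v$, rotating $x$ to $0$ and using Jensen's formula gives
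\[
\int\log\delta_v(t,y)\,d\sigma_x(t)=\log\max\{\delta_v(x,y),\rho\}+O(\rho^2).
\]
Applying this twice shows that $I\geq\log\max\{\delta_v(x,y),\rho\}+O(\rho^2)$, with equality when $\delta_v(x,y)\geq2\rho$. When $\delta_v(x,y)<2\rho$, applying it once shows that $I\leq\log3\rho+O(\rho^2)$.
\end{proof}

For a set $Z\subset\PP^1(\CC_v)$ of $N$ points, define the nonnegative quantities
\[
\Ecal_{v,\rho}(Z)=\sum_{x,y\in Z}\langle x,y\rangle_\rho,\qquad
\Ccal_{v,\rho}(Z)=\sum_{\substack{x,y\in Z\\x\neq y}}\log^+\frac{\rho}{\delta_v(x,y)}.
\]
Lemma \ref{Kernel} gives
\begin{equation}\label{LocalEnergy}
\Ecal_{v,\rho}(Z)+\Ccal_{v,\rho}(Z)\leq\sum_{x\neq y}g_v(x,y)+O\big(N\log(1/\rho)+N^2\rho^\kappa\big).
\end{equation}

\subsection{Dynamics at a simple degree drop}\label{DropSect}

Suppose that $\phi$ has the form (\ref{Drop}). Write $|\cdot|=|\cdot|_u$, $e=d-1$, $R=|a_d|^{-1}$ and $U=\{|z|\leq R\}$. The notation $x\sim y$ means $|x-y|<|y|$.

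The denominator of $\phi$ is $\sim1$ on $U$. By its Newton polygon, the numerator has $e$ zeros in the closed unit disc and one zero $\beta\in K_u$ with $|\beta|=R$. Put
\[
W=\{z\sim\beta\},\qquad W'=\{|z-\beta|\leq R^{3-d}\}.
\]
Then $\phi(z)\sim a_ez^e$ for $1<|z|<R$, and $|\phi(z)|=R^{d-2}|z-\beta|$ on $W$. So $\phi$ maps $\{|z|\leq R^{1/e}\}$ onto $U$ with degree $e$, and maps $W'$ bijectively onto $U$. These two discs make up $\phi^{-1}(U)$. In particular $\phi^{-1}(U)\subset U$, so $\mu_u$ is carried by the Berkovich disc of $U$.

A {\em cell of level} $t\geq0$ is an open disc $D$ which $\phi^t$ maps bijectively onto $W$. Its {\em core} $D'$ is the closed subdisc mapped onto $W'$. Thus $\phi^{t+1}$ maps $D'$ bijectively onto $U$, and maps no other point of $D$ into $U$. Distinct cells of the same level are disjoint. The radii of $D$ and $D'$ have ratio $R^{d-2}>1$. Since $\phi^*\mu_u=d\mu_u$, every Berkovich disc between $D'$ and $D$ has mass $d^{-t-1}$, which we denote by $\mu(D)$.

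For $j\geq0$ let
\[
V_j=\{z: |z|=R^{1/e^j},\ \phi^j(z)\in W\},\qquad F_j=K_u^{\mathrm{nr}}(\beta^{1/e^j}),
\]
where $K_u^{\mathrm{nr}}$ is the maximal unramified extension of $K_u$. As $|e|=1$, the fields $F_j$ are well defined and increasing, and $[F_j:K_u^{\mathrm{nr}}]\leq e^j$.

\begin{lem}\label{Cells}
The set $V_j$ is a disjoint union of $e^j$ cells of level $j$, each containing a point of $F_j$.
\end{lem}

\begin{proof}
On the circle $|z|=R^{1/e^j}$ we have $\phi^j(z)\sim c_jz^{e^j}$, with $c_j\in K$ and $|c_j|=1$. After rescaling source and target, $\phi^j$ therefore reduces on this circle to the $e^j$-th power map, which is \'etale. So $V_j$ is the union of the $e^j$ discs $\{z\sim\xi\}$ with $\xi^{e^j}=\beta/c_j$, and each maps bijectively onto $W$. All these $\xi$ lie in $F_j$, since the $e^j$-th roots of a unit of $K_u$ are unramified.
\end{proof}

\begin{lem}\label{CellEnergy}
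There is a constant $L_1\geq10$ with the following property. Let $\Dcal$ be a family of disjoint cells of level at most $t$, let $\rho\leq L_1^{-t-1}$, and let $Z\subset\PP^1(\CC_u)$ have $N$ points. Then, with $a_+=\max\{a,0\}$,
\[
\Delta_\Dcal(Z):=\sum_{D\in\Dcal}\Big(\big(N\mu(D)-|Z\cap D|\big)_+^2+\big(|Z\cap D'|-N\mu(D)\big)_+^2\Big)\ll\Ecal_{u,\rho}(Z).
\]
\end{lem}

\begin{proof}
By the Lipschitz bound, each core has radius at least $L^{-t-1}$. On $U$ the metrics $\delta_u$ and $|x-y|$ agree within a factor $R^2$. Take $L_1=10LR^2$, and let $\mathsf D$ be a closed Berkovich disc between $D'$ and $D$. Then $\sigma_x$ is carried by $\mathsf D$ exactly when $x\in\mathsf D$. So $\nu=\sum_{x\in Z}(\sigma_x-\mu_u)$ satisfies
\[
|Z\cap D'|-N\mu(D)\leq\nu(\mathsf D)\leq|Z\cap D|-N\mu(D).
\]
The discs $\mathsf D$ form disjoint segments of length $(d-2)\log R$, one for each $D\in\Dcal$. Integrating $\nu(\mathsf D)^2$ over these segments proves the lemma.
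\end{proof}

\section{Energy, Degrees, and the Proofs of the Theorems}

\subsection{The global energy bound}

Put $w_v=[K_v:\QQ_v]/[K:\QQ]$, and let $\Av_\tau$ denote the average over $\tau\in\Gal(\Kbar/K)$. The canonical height $\hhat_\phi$ is nonnegative and vanishes exactly at the preperiodic points. By Northcott's theorem, there are finitely many preperiodic points of bounded degree. For distinct $x,y\in\PP^1(\Kbar)$ we have (\cite{BR}, Lemma 4.1)
\begin{equation}\label{Sum}
\hhat_\phi(x)+\hhat_\phi(y)=\sum_vw_v\Av_\tau g_v(\tau x,\tau y).
\end{equation}

The next estimate is the one behind the quantitative equidistribution theorem of \cite{FRL}. We need it with the term $\Ccal$ included, and for sets that need not be Galois-stable.

\begin{prop}\label{Energy}
Let $Z\subset\PP^1(\Kbar)$ be a set of $N$ preperiodic points, and let $\rho\leq N^{-1/\kappa}/10$. Then for each place $v$,
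\[
\Av_\tau\big(\Ecal_{v,\rho}(\tau Z)+\Ccal_{v,\rho}(\tau Z)\big)\ll N\log(1/\rho).
\]
\end{prop}

\begin{proof}
Let $S_0$ consist of $v$, the archimedean places and the places of bad reduction. The Green's functions are nonnegative outside $S_0$, so (\ref{Sum}) gives
\[
\sum_{v'\in S_0}w_{v'}\Av_\tau\sum_{x\neq y}g_{v'}(\tau x,\tau y)\leq0.
\]
Now apply (\ref{LocalEnergy}) at each $v'\in S_0$, and discard the nonnegative terms $\Ecal_{v',\rho}+\Ccal_{v',\rho}$ with $v'\neq v$.
\end{proof}

\begin{lem}\label{Reduction}
Let $Z$ be a Galois orbit of $N$ preperiodic points, let $P\in\PP^1(\CC_v)\setminus Z$, and let $\rho\leq N^{-1/\kappa}/1000$. Then $O(\sqrt N\log(1/\rho))$ points $x\in Z$ satisfy $\delta_v(x,P)<2\rho$, and
\[
N\,\Gamma_v(Z,P)=\sum_{x\in Z}\log^+\frac{\rho}{2\delta_v(x,P)}+O\big(\sqrt N\log(1/\rho)\big).
\]
\end{lem}

\begin{proof}
Let $r$ be $\rho$ or $100\rho$. By Cauchy-Schwarz, Lemma \ref{Kernel} and Proposition \ref{Energy},
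\begin{equation}\label{CS}
\Big|\sum_{x\in Z}\langle x,P\rangle_r\Big|\leq\Ecal_{v,r}(Z)^{1/2}\langle P,P\rangle_r^{1/2}\ll\sqrt N\log(1/\rho).
\end{equation}
By Lemma \ref{Kernel}, up to an error $O(1/N)$, the difference $\langle x,P\rangle_\rho-\langle x,P\rangle_{100\rho}$ is nonnegative for all $x$, and is at least $\log(50/3)$ when $\delta_v(x,P)<2\rho$. So (\ref{CS}) gives the first assertion.

By Lemma \ref{Kernel} again,
\[
g_v(x,P)-\langle x,P\rangle_\rho-\log^+\frac{\rho}{2\delta_v(x,P)}
\]
is $O(1)$ when $\delta_v(x,P)<2\rho$, and is $O(1/N)$ otherwise. Summing over $Z$ and using (\ref{CS}) gives the second assertion.
\end{proof}

\subsection{The degree of a preperiodic point}

\begin{prop}\label{Degree}
Suppose that $\phi$ has a simple degree drop at $u$. There is $c>0$ such that every preperiodic point $z$ of sufficiently large length $k$ satisfies $[K(z):K]\geq\exp(k^c)$.
\end{prop}

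The idea is as follows. A long orbit visits $V_r$ for some large $r$, so it generates a highly ramified extension of $K_u$. A short initial piece of the orbit usually visits only the $V_j$ with $j$ small, and most inertia elements then preserve the cells through which that piece passes. If the degree is too small, this produces clusters of conjugates which violate the energy bound.

\begin{proof}
We may assume that $\phi$ has the form (\ref{Drop}). Let $Z'$ be any set of $N'$ preperiodic points and $\Dcal$ a family of disjoint cells of level at most $t$. Lemma \ref{CellEnergy} and Proposition \ref{Energy} give
\begin{equation}\label{Disc}
\Av_\tau\Delta_\Dcal(\tau Z')\ll N'(t+\log2N').
\end{equation}
Let $Z$ be the Galois orbit of $z$, and let $N=|Z|$.

{\em Step 1: most conjugates are highly ramified.} Put $r=\lfloor\frac14\log_dk\rfloor$ and choose a cell $D$ of $V_r$ as in Lemma \ref{Cells}. Then $k\mu(D)\geq k^{3/4}/d$. Apply (\ref{Disc}) with $\Dcal=\{D\}$ and with $Z'$ the forward orbit of $z$. The proportion of $x\in Z$ whose forward orbit misses $D$ is then $O(k^{-1/2}\log k)$.

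If the orbit of $x$ meets $D$, then $K_u(x)$ contains an element of absolute value $R^{1/e^r}$. Its ramification index over $K_u$ is therefore $\gg e^r\gg k^{1/8}$, as $e\geq\sqrt d$. So for large $k$, at least $3N/4$ of the points $x\in Z$ satisfy
\begin{equation}\label{Ram}
[K_u^{\mathrm{nr}}(x):K_u^{\mathrm{nr}}]\geq k^{1/9}.
\end{equation}
In particular, every preperiodic point of large length $k$ has degree at least $k^{1/9}$.

{\em Step 2: most conjugates start in cells of low level.} Put $M=\lceil\log_dN\rceil$, which is large by Step 1. Let $q$ be minimal with $(e/d)^q\leq1/(20M)$. Then $q\leq M$ and $d^q\leq M^{C_1}$, with $C_1$ depending only on $d$. It suffices to derive a contradiction from $k\geq M^A$, where $A$ is a large constant.

The set $V=V_0\cup\dots\cup V_{q-1}$ is a disjoint union of at most $d^q$ cells of level less than $q$. Their total mass is
\[
\sum_{j<q}e^jd^{-j-1}=1-(e/d)^q.
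\]
For $0\leq i\leq2M$, the point $\phi^i(z)$ has length at least $k/2$, so its Galois orbit $\phi^i(Z)$ has size $N_i\geq(k/2)^{1/9}$. By (\ref{Disc}) and Cauchy-Schwarz, the proportion of $\phi^i(Z)$ lying outside $V$ is at most
\[
\frac1{20M}+O\bigg(\Big(\frac{d^q(q+\log2N_i)}{N_i}\Big)^{1/2}\bigg)\leq\frac1{10M}
\]
if $A$ is large. The fibers of $\phi^i:Z\to\phi^i(Z)$ all have the same size. Hence at least $3N/4$ of the points $x\in Z$ satisfy
\begin{equation}\label{Low}
\phi^i(x)\in V\qquad(0\leq i\leq2M).
\end{equation}

{\em Step 3: clusters.} At least $N/2$ points $x\in Z$ satisfy both (\ref{Ram}) and (\ref{Low}). Fix one. Starting from $t_0=0$, let $D_a$ be the cell of $V$ containing $\phi^{t_a}(x)$, let $j_a<q$ be its level, and put $t_{a+1}=t_a+j_a+1$. Stop at the first $b$ with $t_b>M$, and put $t=t_b-1$. Then $M\leq t<M+q\leq2M$.

Each $\phi^{j_a+1}$ maps $D_a'$ bijectively onto $U$ and maps the rest of $D_a$ outside $U$. Therefore
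\[
D=\{y:\phi^{t_a}(y)\in D_a\text{ for }0\leq a<b\}
\]
is a cell of level $t$. Its core $D'=D\cap\phi^{-t-1}(U)$ contains $x$, by (\ref{Low}). Each $D_a$ contains a point of $F_q$ by Lemma \ref{Cells}, so the algebraic points of $D'$ form a set stable under $\Gal(\bar K_u/F_q)$. Thus $D'$ contains every conjugate of $x$ over $F_q$. These conjugates lie in $Z$, and (\ref{Ram}) gives
\[
|Z\cap D'|\geq Q:=k^{1/9}d^{-q}.
\]
We have $Q\geq2$ if $A$ is large, while $N\mu(D)\leq1$. Hence
\[
\big(|Z\cap D'|-N\mu(D)\big)_+^2\geq\tfrac14Q\,|Z\cap D'|.
\]

Some value of $t$ occurs for at least $N/(2q)$ of our points $x$. Apply (\ref{Disc}) to $Z$ and the corresponding cells of level $t$. This gives $QN/(8q)\ll NM$, and so $k^{1/9}\ll M^{C_1+2}$. For large $A$ this contradicts $k\geq M^A$.
\end{proof}

\subsection{The proofs of the theorems}\label{ProofSect}

\begin{proof}[Proof of Theorem \ref{LogEqui} {\bf (a)}]
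Call a Galois orbit $Z$ of preperiodic points {\em bad} if $|\Gamma_v(Z,P)|\geq\epsilon$. We may ignore orbits of bounded size, as there are finitely many. Apply Lemma \ref{Reduction} to a large bad orbit, with $\rho=|Z|^{-1/\kappa}/1000$. The sum in that lemma is at least $\epsilon|Z|/2$, and it has $O(|Z|^{1/2}\log|Z|)$ nonzero terms. So some $x\in Z$ satisfies
\begin{equation}\label{Close}
\delta_v(x,P)\leq\exp(-|Z|^{1/3}).
\end{equation}
If $P\in\Fcal_v$, then (\ref{Discrete}) bounds $|Z|$ and we are done. Assume that $P\in\Jcal_v$.

First consider the bad orbits whose length $k$ satisfies $|Z|\geq k^{18}$. If $B\leq k\leq B^2$, then $|Z|^{1/3}\geq B^6$. By (\ref{Close}) and Proposition \ref{Gap} with $Y=B^2$, at most two types occur in this range when $B$ is large. So these orbits contribute $O(\log\log X)$ types.

The remaining bad orbits of length at most $X$ have size less than $X^{18}$. It therefore suffices to show that, for large $N$, there are $O(\log N)$ bad orbits with $N\leq|Z|<2N$.

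Let $Z_1,\dots,Z_j$ be distinct such orbits. It is enough to prove $j\ll\log N$ under the assumption $j\leq N$. Take $\rho=(2N^2)^{-1/\kappa}/1000$. By Lemma \ref{Reduction},
\[
\sum_{x\in Z_i}\log^+\frac{\rho}{2\delta_v(x,P)}\geq\frac{\epsilon N}2\qquad(1\leq i\leq j).
\]
Given $i\neq i'$, let $y$ be a point of $Z_i\cup Z_{i'}$ nearest to $P$, say $y\in Z_{i'}$. Then $\delta_v(x,y)\leq2\delta_v(x,P)$ for all $x\in Z_i$. So the pairs in $Z_i\times Z_{i'}$ contribute at least $\epsilon N/2$ to $\Ccal_{v,\rho}(Z_1\cup\dots\cup Z_j)$. This union is Galois-stable and has at most $2jN\leq2N^2$ points. Proposition \ref{Energy} gives
\[
\binom j2\frac{\epsilon N}2\ll jN\log N,
\]
and hence $j\ll\log N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LogEqui} {\bf (b)}]
Now call $Z$ bad if $|\Gamma_v(Z,P)|\geq|Z|^{-1/2+\epsilon}$. As before, Lemma \ref{Reduction} shows that a large bad orbit contains a point $x$ with
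\[
\delta_v(x,P)\leq\exp(-|Z|^{\epsilon/2}),
\]
and (\ref{Discrete}) settles the case $P\in\Fcal_v$.

Assume that $P\in\Jcal_v$. Take $c\leq1$ as in Proposition \ref{Degree}, and put $\gamma=c/2$. Let $B$ be large and let $Y=\exp(B^\gamma)$. A bad orbit with length in $[B,Y]$ satisfies
\[
|Z|^{\epsilon/2}\geq\exp(\epsilon B^c/2)\geq Y^3.
\]
By Proposition \ref{Gap}, such orbits have at most two types.

Choose $B_0$ large and put $B_{i+1}=\exp(B_i^\gamma)$. The numbers $H_i=\gamma B_i^\gamma/2$ satisfy $1\leq H_i\leq B_i$ and
\[
H_{i+1}=\tfrac\gamma2\exp(2H_i)\geq\exp(H_i).
\]
So $B_i\geq X$ once $i\geq\log^*X$. Each interval $[B_i,B_{i+1}]$ contributes at most two types, and there are $O(1)$ types of length less than $B_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{AllMaps} and \ref{MostMaps}]
This last step follows \cite{BIR} and \cite{Petsche}. Replace $K$ by $K(P)$ and $S$ by the set of places above it. This preserves $S$-integrality and the existence of a simple degree drop. Enlarge $S$ to contain the places of bad reduction, which can only increase $T(X)$.

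Let $Z$ be the Galois orbit of a preperiodic point which is $S$-integral with respect to $P$. For $v\notin S$ and $x\in Z$ we have $g_v(x,P)=-\log\delta_v(x,P)=0$. So (\ref{Sum}) reads
\[
\hhat_\phi(P)=\sum_{v\in S}w_v\,\Gamma_v(Z,P).
\]
Since $w_v\leq1$, some $v\in S$ satisfies $\Gamma_v(Z,P)\geq\hhat_\phi(P)/|S|>0$. Theorem \ref{AllMaps} follows by applying Theorem \ref{LogEqui} {\bf (a)} at each $v\in S$.

For all but finitely many $Z$, this lower bound exceeds $|Z|^{-1/4}$. Under the hypothesis of Theorem \ref{MostMaps}, apply Theorem \ref{LogEqui} {\bf (b)} with $\epsilon=1/4$. Each place with $P\in\Fcal_v$ contributes $O(1)$ types, and each of the at most $s$ other places contributes at most $2\log^*X+O(1)$. This proves Theorem \ref{MostMaps}.
\end{proof}

\end{document}
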